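\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newcommand\Proof{\noindent{\bf Proof}\quad}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\La\Lambda
\newcommand\si\sigma
\newcommand\iy\infty

\begin{document}
\title{The Askey scheme and the $q$-Askey scheme\\
as one five-manifold with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The polynomials of the Askey scheme and the $q$-Askey scheme, modulo rescaling
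of the argument, are described in a single five-dimensional chart which
includes $q=1$. We find all pairs of points that give the same polynomials.
Except for the Chebyshev polynomials, they all come from one quadratic
transformation. We also prove that the chart accounts for all limit
transitions in which $q$ stays away from $0$. In the range of monotone
eigenvalues it follows that the $q$-Askey scheme for fixed $q<1$ is a
four-manifold with boundary, whereas the Askey scheme is such a manifold glued
to itself along a surface. Finally we cover the Racah polynomials and all
families below them by the faces of a single orthant.
\end{abstract}

\section{Introduction}
The Askey scheme \cite{AW} and the $q$-Askey scheme list the families of
($q$-)hypergeometric orthogonal polynomials together with the limits between
them, see \cite[Chapters 9, 14]{KLS}. Koornwinder \cite{K} gave the Askey
scheme a geometric form. He constructed three separate four-manifolds with
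corners, one for the Racah polynomials (with three charts) and two for the
Wilson polynomials. The rescaled polynomials are continuous on these manifolds,
in general not differentiable, and the lower families appear on the boundary.
In \cite[\S9]{K} he posed five problems:
\begin{enumerate}
\item to decide whether some parametrization is canonical;
\item to decide whether the Racah manifold needs three charts;
\item to glue the three manifolds;
\item to describe the quotient spaces that correspond bijectively to the scheme;
\item to extend everything to the $q$-Askey scheme, with the limits
$q\uparrow1$.
\end{enumerate}

The present paper answers these questions. We work on
$X=(0,1]\times[0,1]\times\RR^3$, where the first coordinate is $q$. The
recurrence coefficients are rational functions without poles on $X$, and all
families of both schemes occur there. The main result is Theorem
\ref{th:fibres}, which lists all points giving the same polynomials, also
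for different values of $q$. Theorem \ref{th:limits} says that convergence of
the polynomials forces convergence in $X$ along a subsequence, unless $q\to0$.
Together they give the quotient spaces (Corollary \ref{cor:quot}) and a
universal property of $X$ (Corollary \ref{cor:univ}). In particular, the five
charts of \cite{K} map continuously into $X$, and this glues them. For the
second problem we show in Theorem \ref{th:racah} that one chart is enough.

Several earlier works are close to ours. Koornwinder \cite{K11} treated the
fifth problem for six families, by a three-parameter limit. Verde-Star
\cite{V21} gave uniform formulas for the two schemes. These were used in
\cite{KC} to chart the $q$-Askey scheme for fixed $q$, with a sketch of a
complex four-manifold structure, and to discuss limits for $q\to1$. Closed
formulas for the recurrence coefficients also follow from the Pearson equation
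\cite{CMP}. Our tool is one of the relations of Zhedanov's algebra
\cite{Z}, \cite{GLZ}, written uniformly in $q$ as in \cite{TV}. The formulas in
section 2 are thus a normalized form of known ones. The description of limits
by contraction of such algebras occurs in \cite{KMP}.

For $q=1$ part of the uniqueness question was settled recently.
Gordillo-N\'u\~nez \cite{G} reconstructs the lattice and the Pearson equation
from the first recurrence coefficients. For $q=1$ he finds at most two
candidates, and for the symmetric Krawtchouk polynomials both occur. Verde-Star
\cite{V26} uses a reflection symmetry of the recurrence coefficients for $q=1$,
and notes that polynomial coefficients can belong to different eigenvalue
sequences. We will use that symmetry as well. To our knowledge, the complete
list of coincidences for $0<q\le1$, the topological results and the single
Racah chart are new.

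The paper is organized as follows. Section 2 introduces the chart, and
section 3 locates the families in it. Section 4 states the main results and
derives their consequences. The two main proofs are in sections 5 and 6.
Section 7 deals with the Racah manifold, and section 8 lists what remains open.

\section{The general principle}
By a {\em system} we mean a sequence of real monic polynomials with $p_0=1$ and
\begin{equation}
x\,p_n(x)=p_{n+1}(x)+B_n\,p_n(x)+C_n\,p_{n-1}(x)\quad(n\ge0),\qquad
C_0=0,\quad C_1>0.
\label{rec}
\end{equation}
It is {\em positive} if $C_n>0$ for all $n\ge1$, and {\em regular} if
$C_n\ne0$ for all $n\ge1$. For the finite families we let $N$ be real, as in
\cite{K}, and we use the explicit $B_n,C_n$ for all $n$.

Exactly one rescaling $\rho^np_n(\rho^{-1}x-\si)$ with $\rho>0$ is
{\em normalized}, that is, has $B_0=0$ and $C_1=1$. Let $\cS$ be the space of
normalized systems, with the metrizable topology of convergence of each $B_n$
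and $C_n$. Normalization is continuous. So any limit relation between rescaled
systems becomes a limit in $\cS$, possibly after a reflection $x\to-x$.

Let $\xi=(q,t,u,v,w)\in(0,1]\times\RR^4$. Write $[n]:=(1-q^n)/(1-q)$, with
$[n]:=n$ if $q=1$, and
\begin{gather*}
\tau:=q+q^{-1},\qquad \ep:=\tau-2,\qquad \ga:=1-q^{-1}+\tau t,\\
e_m:=q^{m-1}+t\,[m-1],\qquad \la_n:=q^{2-n}\,[n]\,e_{n-1},\qquad
\ell_n:=u+v\la_n,\qquad g_n:=\la_n-\la_{n-1}.
\end{gather*}
Then $\la_0=0$, $\la_1=1-t$, $\la_2=1+q$, and
\begin{equation}
\la_n-\la_k=q^{2-n}\,[n-k]\,e_{n+k-1},\qquad
\la_{n+1}-\tau\la_n+\la_{n-1}=\ga.
\label{lam}
\end{equation}
Note that $e_1=1$ and that $e_m$ vanishes for at most one real $m$. Let
$\Omega$ consist of all $\xi$ with $e_m\ne0$ for $m=1,2,\ldots\;$. It contains
the manifold with corners
\[
X:=(0,1]\times[0,1]\times\RR^3,
\]
on which $q^{m-1}\le e_m\le m$ for these $m$. A point of $\Omega$ lies in $X$
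precisely when $(\la_n)_{n\ge0}$ is monotone. We write $X_q$ for the slice of
$X$ with given $q$.

For $\xi\in\Omega$ define $\Phi(\xi)\in\cS$ by $B_1:=\ell_1/e_2$ and, for
$n\ge2$,
\begin{align}
B_n&:=\frac{q^{n-1}\,[n]\,e_{n-1}\,\ell_n}{e_{2n-2}\,e_{2n}}\,,\label{B}\\
C_n&:=\frac{[n]\,e_{n-2}}{e_{2n-3}\,e_{2n-1}}
\left(q^{n-1}+\frac{[n-1]\,e_{n-1}}{(1+q)^2}
\Big(q^2w+\frac{q^{2n-2}\,\ell_{n-1}\,\ell_n}{e_{2n-2}^2}\Big)\right).
\label{C}
\end{align}
These are rational functions of $\xi$ without poles on $\Omega$. Let $J$ be
multiplication by $x$ on polynomials. We will use the relation
\begin{equation}
J^2\La-\tau J\La J+\La J^2+v\,(J\La+\La J)+w\La=R(J).
\label{Z}
\end{equation}

\begin{proposition}\label{pr:basic}
{\rm(a)} For $\xi\in\Omega$, $\Phi(\xi)$ is the only normalized system for
which the operator $\La\colon p_n\mapsto\la_np_n$ satisfies \eqref{Z} with
$R(x)=\ga x^2-ux-\la_2$.

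{\rm(b)} The coordinates $u,v,w$ are polynomials in $t$, $q^{\pm1}$,
$(1+q)^{-1}$, $B_1$, $B_2$, $C_2$, $C_3$. In particular, $q$, $t$ and
$\Phi(\xi)$ determine $\xi$.

{\rm(c)} Let a system satisfy $Lp_n=h_np_n$, with $h_n$ real and $h_n\ne h_0$
for $n\ge2$. Suppose that $L$ satisfies a relation \eqref{Z} with $0<q\le1$
and $\deg R\le2$. Then, after normalization, the system is $\Phi(\xi)$ for a
point $\xi\in\Omega$ with this $q$ for which $\La$ is an affine function of $L$.
\end{proposition}

\Proof
Apply \eqref{Z} to $p_n$. The coefficient of $p_{n+2}$ gives the recurrence in
\eqref{lam}. The coefficients of $p_{n+1}$ and $p_n$ give, for $n\ge0$,
\begin{align}
&g_{n+2}B_{n+1}-g_nB_n=u+v(\la_n+\la_{n+1}),\label{a}\\
&(g_{n+1}+g_{n+2})C_{n+1}-(g_{n-1}+g_n)C_n+(g_{n+1}-g_n)B_n^2
=(u+2v\la_n)B_n+w\la_n+\la_2.\label{b}
\end{align}
The other two coefficients give multiples of these equations. Since $g_{n+2}$
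and $g_{n+1}+g_{n+2}$ are nonzero, there is exactly one solution with
$B_0=C_0=0$, and it has $C_1=1$. In computing it we may assume, by continuity
in $t$, that $e_m\ne0$ for all integers $m$.

Put $Q_n:=\la_n\ell_n$. After multiplication by $g_{n+1}$, equation \eqref{a}
telescopes to
\begin{equation}
g_n\,g_{n+1}\,B_n=Q_n.\label{Bl}
\end{equation}
With $Q_n':=u+2v\la_n$ we have $Q_{n+1}=Q_n+g_{n+1}Q_n'+vg_{n+1}^2$ and
$Q_{n-1}=Q_n-g_nQ_n'+vg_n^2$. Hence
\[
(g_n+g_{n+1})\,Q_n'B_n-(g_{n+1}^2-g_n^2)\,B_n^2
=\frac{Q_nQ_{n+1}}{g_{n+1}^2}-\frac{Q_{n-1}Q_n}{g_n^2}\,.
\]
So \eqref{b}, multiplied by $g_n+g_{n+1}$, telescopes to
\begin{equation}
(g_{n-1}+g_n)(g_n+g_{n+1})\,C_n
=\la_2(\la_n+\la_{n-1}-\la_{-1})+w\la_{n-1}\la_n+\frac{Q_{n-1}Q_n}{g_n^2}\,.
\label{Cl}
\end{equation}
Use \eqref{lam} and $\la_n+\la_{n-1}-\la_{-1}=(1+q)q^{2-n}[n]e_{n-2}$ to obtain
\eqref{B} and \eqref{C}. This proves (a).

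For (b), solve \eqref{a} with $n=0,1$ for $u,v$, and \eqref{b} with $n=2$ for
$w$. We only divide by $\la_2=1+q$. (Compare \cite[Lemmas 2.1, 3.1]{G}.)

For (c), affine changes of $J$ and $L$ preserve $\tau$ and the form of
\eqref{Z}. So let the system be normalized, let $h_0=0$, $h_2=1+q$, and put
$t:=1-h_1$. The coefficients of $p_{n+2}$ show that $h_n=\la_n$ and that the
coefficient of $x^2$ in $R$ is $\ga$. The coefficient of $p_n$ for $n=0$ gives
$R(0)=-\la_2$. Finally $e_m\ne0$ for $m\ge1$, since $\la_{m+1}\ne0$. Now apply
(a).\qed

\section{The two schemes in one chart}\label{se:fam}
Put $F(x,y):=x^2-\tau xy+y^2+v(x+y)+w$, and let $x_\pm$ be the two zeros of
$F(x,\cdot)$. For an operator
\begin{equation}
(\La f)(x)=A_+\big(f(x_+)-f(x)\big)+A_-\big(f(x_-)-f(x)\big)
\label{op}
\end{equation}
the left side of \eqref{Z} is multiplication by $-F(x,x)(A_++A_-)$. On the other
hand, \eqref{Z} determines $\La$ from $\La1=0$ and $\La x=\la_1x$. Thus, unless
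$q=1$ and $v=w=0$, the operator belonging to $\xi$ is \eqref{op} with
\begin{equation}
A_++A_-=-R(x)/F(x,x),\qquad A_+(x_+-x)+A_-(x_--x)=\la_1x.
\label{Apm}
\end{equation}

The difference equations in \cite[Chapters 9, 14]{KLS} all have the form
\eqref{op}, and the differential equations there satisfy \eqref{Z} with $q=1$,
$v=w=0$. By Proposition \ref{pr:basic}(c), every system of the two schemes with
$h_n\ne h_0$ for $n\ge2$ lies in $\Phi(\Omega)$. It lies in $\Phi(X)$ if its
eigenvalues are monotone. This holds for the infinite families in their usual
parameter ranges and for all systems in the five charts of \cite{K}. We now
solve \eqref{Apm} and compare with \cite{KLS}. The family names are used without
positivity conditions on the parameters. On the facet $t=1$ of $X$ the systems
degenerate, with $C_2=0$.

\subsection{The Askey scheme}
Let $q=1$. If $v\ne0$, put $x=\frac v8-\frac w{2v}-\frac v2y^2$. Then $x_\pm$
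corresponds to $y\pm1$, and
\[
A_\pm=\frac{\si(\pm y)}{2y(2y\pm1)}\,,\qquad
\si(y)=\frac{2R(x)}{v^2}-\frac{(2y+1)\la_1x}v=ty^4+(1-t)y^3+\cdots .
\]
The zeros of $\si(-y)$ are the Wilson parameters if $t\ne0$, and the continuous
dual Hahn parameters if $t=0$. If $v=0$, then
\[
(\La f)(x)=\tfrac12R(x)\,\frac{f(x+h)-2f(x)+f(x-h)}{h^2}
+\la_1x\,\frac{f(x+h)-f(x-h)}{2h}\,,\qquad h^2=-w,
\]
with derivatives if $w=0$. If also $t=0$, then $B_n=un$ and
$C_n=n+\frac14n(n-1)(u^2+w)$. For $0\le t<1$ we obtain:
\begin{center}
\begin{tabular}{ll}
$t>0,\ v\ne0$&Wilson, Racah\\
$t=0,\ v\ne0$&continuous dual Hahn, dual Hahn\\
$t>0,\ v=0$&continuous Hahn ($w>0$), Jacobi ($w=0$), Hahn ($w<0$)\\
$t=v=0$&Meixner--Pollaczek ($w>0$), Laguerre ($w=0\ne u$),\\
&Meixner ($-u^2<w<0$), Charlier ($w=-u^2\ne0$),\\
&Krawtchouk ($w<-u^2$), Hermite ($u=w=0$).
\end{tabular}
\end{center}

\begin{remark}\label{re:pos}
By \eqref{C} the system is positive if $0\le t<1$ and $u,v,w\ge0$. For $q=1$
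the faces of this one orthant display every family that occurs on either Wilson
manifold of \cite{K}. The system is also positive if $0\le t<1$ and
$w\ge v^2/4$, because $\ell_{n-1}\ell_n\ge-v^2g_n^2/4$.
\end{remark}

\subsection{The $q$-Askey scheme}
Let $q<1$. Put $x_0:=v/\ep$ and $\Delta:=(w+v^2/\ep)/(q-q^{-1})^2$, and write
$x=x_0+y+\tilde y$ with $y\tilde y=\Delta$. Then
\[
x_+=x_0+qy+q^{-1}\tilde y,\qquad
\ep A_+=\frac{\si_0\tilde y^2+\si_1\tilde y+\si_2+\si_3y+\si_4y^2}
{(\tilde y-y)(\tilde y-qy)}\,,
\]
and $x_-,A_-$ follow by interchanging $y$ and $\tilde y$. Indeed, for such
$A_\pm$ the equations \eqref{Apm} reduce to
\begin{gather*}
\si_0=qt,\qquad \si_4=t+q-1,\qquad
\si_2=\frac q{1+q}\,R(x_0)+\Delta\,(\si_0+\si_4),\\
\si_1+q^{-1}\si_3=R'(x_0),\qquad \si_1-\si_3=(\si_0-\si_4)\,x_0.
\end{gather*}
The generic case is Askey--Wilson or $q$-Racah, with
\begin{equation}
abcd=A:=\si_4/\si_0\in\RR\cup\{\iy\}.
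\label{A}
\end{equation}
The other families are given by the vanishing of the following quantities
(compare \cite{KC}):
\begin{center}
\begin{tabular}{ll}
$\si_4$&continuous dual $q$-Hahn, dual $q$-Hahn\\
$\si_4,\si_3$&Al-Salam--Chihara, dual $q$-Krawtchouk\\
$\si_4,\si_3,\si_2$&continuous big $q$-Hermite\\
$\si_4,\si_3,\si_2,\si_1$&continuous $q$-Hermite\\
$\Delta$&big $q$-Jacobi, $q$-Hahn\\
$\Delta,\si_4$&big $q$-Laguerre, affine $q$-Krawtchouk\\
$\Delta,\si_0$&$q$-Meixner, quantum $q$-Krawtchouk\\
$\Delta,\si_2$&little $q$-Jacobi, $q$-Krawtchouk\\
$\Delta,\si_4,\si_3$&Al-Salam--Carlitz I\\
$\Delta,\si_0,\si_1$&Al-Salam--Carlitz II\\
$\Delta,\si_2,\si_4$&little $q$-Laguerre\\
$\Delta,\si_2,\si_0$&$q$-Laguerre, $q$-Charlier\\
$\Delta,\si_2,\si_3$&$q$-Bessel\\
$\Delta,\si_2,\si_3,\si_0$&Stieltjes--Wigert.
\end{tabular}
\end{center}
The remaining families in \cite[Chapter 14]{KLS} are special cases of these.

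\section{Uniform limits in the two schemes}
There are two ways in which different points can give the same system.

The first concerns the four {\em Chebyshev systems}. In normalized form their
coefficients $(B_n,C_{n+1})$ are, for $n\ge1$, equal to $(0,\frac12)$, $(0,1)$
or $(\pm1,1)$. They are the Jacobi polynomials with $\al,\be=\pm\frac12$. For
every $q<1$ they are also the Askey--Wilson polynomials with parameters
$a,b,q^{1/2},-q^{1/2}$, where $a,-b\in\{1,q\}$, as the weight function shows
\cite{AW}. By Lemma \ref{le:const} below, each of them comes from exactly one
point for every $q$. These points form four {\em Chebyshev arcs} in $X$.

The second is a quadratic transformation. Let $\Sigma$ be the set of
$\xi\in\Omega$ with
\begin{equation}
w\ne0,\qquad w\ga=\ep\la_2,\qquad wu=2v\la_2,\qquad
w\la_n+2\la_2\ne0\quad(n\ge2).
\label{Sigma}
\end{equation}

\begin{lemma}\label{le:square}
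Let $\xi\in\Sigma$ and $\Theta:=\La+\la_2/w$. There is a point
$\xi^\sharp\ne\xi$ in $\Omega$ with $\Phi(\xi^\sharp)=\Phi(\xi)$ whose operator
is an affine function of $\Theta^2$. It has
\[
q^\sharp=q^2,\qquad v^\sharp=(\tau+2)\,v,\qquad
w^\sharp=\tau^2w+(\tau+1)\,v^2.
\]
\end{lemma}

\Proof
By \eqref{Sigma}, $\Theta$ satisfies \eqref{Z} with right side $0$. Hence the
linear map $x^iy^jz^k\mapsto J^i\Theta J^j\Theta J^k$ vanishes on the ideal $I$
generated by $F(x,y)$ and $F(y,z)$. The polynomial $F$ belonging to
$q^\sharp,v^\sharp,w^\sharp$ is
\[
F^\sharp(x,z)=(x+z+v)^2+\tau v\,(x+z+v)+\tau^2(w-xz).
\]
Put $H:=x+z+v-\tau y$. Then $(x-z)H=F(x,y)-F(y,z)$, and
$F^\sharp(x,z)\equiv\tau^2F(x,y)$ modulo $H$. So $(x-z)F^\sharp(x,z)\in I$.
The image of $F^\sharp(x,z)$ therefore commutes with $J$. It is multiplication
by its value on $1$, which has degree at most $2$. Now Proposition
\ref{pr:basic}(c) applies to $\Theta^2$, by the last condition in
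\eqref{Sigma}. Equality $\xi^\sharp=\xi$ would force $q=1$ and $v=w=0$.\qed

\medskip
In the notation of \cite{KLS}, and up to factors independent of $x$, the lemma
expresses the known identities
\begin{align*}
p_n(x;a,b,q^{1/2},-q^{1/2}\,|\,q)&\;\propto\;p_n(x;a,aq,b,bq\,|\,q^2),\\
S_n(4x;2a,2b,\tfrac12)&\;\propto\;W_n(x;a,a+\tfrac12,b,b+\tfrac12),\\
P_n^{(2a)}(2x;\tfrac12\pi)&\;\propto\;p_n(x;a,a+\tfrac12,a,a+\tfrac12)
\end{align*}
and their limit cases. The first is Singh's quadratic transformation \cite{S},
see also \cite{AW}. Our main result is that there are no further coincidences.

\begin{theorem}\label{th:fibres}
Two distinct points of $\Omega$ give the same system if and only if they lie on
the same Chebyshev arc or have the form $\xi,\xi^\sharp$ with $\xi\in\Sigma$.
A system which is not a Chebyshev system comes from at most two points.
\end{theorem}

\begin{theorem}\label{th:limits}
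Let $\xi_k=(q_k,t_k,u_k,v_k,w_k)\in\Omega$ and suppose that
$\Phi(\xi_k)\to P$ in $\cS$.

{\rm(a)} Let $\inf q_k>0$. If all $\xi_k$ lie in $X$, then a subsequence
converges in $X$. If $P$ is regular, then a subsequence converges in $\Omega$.
In both cases $P$ is the image of the limit point.

{\rm(b)} If all $\xi_k$ lie in $X$ and $q_k\to0$, then the coefficients
$B_n,C_n$ of $P$ are independent of $n$ for large $n$.
\end{theorem}

The proofs follow in sections 5 and 6. We first describe the spaces whose
points correspond bijectively to the systems.

\begin{corollary}\label{cor:quot}
{\rm(a)} For $q<1$, $\Phi$ maps $X_q=[0,1]\times\RR^3$ homeomorphically onto a
closed subset of $\cS$.

{\rm(b)} The Askey scheme $\Phi(X_1)$ is closed in $\cS$. It is the topological
quotient of $X_1$ in which each boundary point
\[
\xi=(1,0,u,\tfrac14uw,w)\qquad(w>0\ \mbox{ or }\ w\le-4)
\]
is identified with $\xi^\sharp$, where $t^\sharp=w/(2w+4)$. It is not a
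topological four-manifold with boundary, and neither is its subset of positive
systems.

{\rm(c)} Outside the four Chebyshev systems, $\Phi(X)$ is the topological
quotient of $X$ by the identifications $\xi\sim\xi^\sharp$.
\end{corollary}

\Proof
By Theorem \ref{th:limits}(a), $\Phi$ is a closed map on each $X_q$. Its fibres
are given by Theorem \ref{th:fibres}. For $q=1$, \eqref{Sigma} forces $t=0$ and
$4v=uw$. Then $\la_n^\sharp$ is proportional to $n(n+4/w)$, so
$1/t^\sharp=2+4/w$. This proves (a) and the first two statements of (b).

Next take $\xi=(1,0,0,0,4)$, so that $\xi^\sharp=(1,\frac13,0,0,16)$. The map
$\Phi$ is injective on a small open ball $V\subset X_1$ around $\xi^\sharp$. If
$\Phi(X_1)$ were a four-manifold with boundary, then $\Phi(V)$ would be open in
it by invariance of domain. It would contain $\Phi(1,t,0,0,4)$ for small $t>0$,
against Theorem \ref{th:fibres}. All systems in this argument are positive, by
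Remark \ref{re:pos}.

For (c), let $\xi_k\in X$ and let $\Phi(\xi_k)$ tend to a system in $\Phi(X)$
that is not a Chebyshev system. Then $\inf q_k>0$ by Theorem \ref{th:limits}(b)
and Lemma \ref{le:const}. So $\Phi$ is a closed map over the set of these
systems.\qed

\medskip
The next result says that $X$ generates all other parametrizations.

\begin{corollary}\label{cor:univ}
Let $Y$ be a manifold with corners, with interior $Y^\circ$, and let
$f\colon Y^\circ\to X$ be continuous. Suppose that $\Phi\circ f$ and $q\circ f$
extend continuously to $Y$, with values in $\cS$ and $(0,1]$. Then $f$ has a
unique continuous extension $Y\to X$.
\end{corollary}

\Proof
Let $y\in Y$. Choose a decreasing basis of neighbourhoods $U_k$ of $y$ with
$U_k\cap Y^\circ$ connected. By Proposition \ref{pr:basic}(b), the closure of
$f(U_k\cap Y^\circ)$ is compact for large $k$. The intersection of these closures
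is therefore nonempty and connected. It lies in a fibre of $(q,\Phi)$, which
has at most two points. Hence $f$ has a limit at every $y$, and these limits
define the extension.\qed

\medskip
This applies to the five charts of \cite{K}. In those charts each family is
moreover a union of faces. The same can be achieved for the two schemes
together.

\begin{proposition}\label{pr:faces}
There are an analytic five-manifold with corners $Y$ and a proper analytic
surjection $Y\to X$, injective on $Y^\circ$, which maps each open face into one
of the families of \S\ref{se:fam} or into the facet $t=1$.
\end{proposition}

\Proof
The families are defined by sign conditions on $1-q$, $t$, $1-t$, $u$, $v$,
$w$, $u^2+w$ and the numerators of $\Delta,\si_1,\ldots,\si_4$. Let $G$ be the
product of these polynomials. By Hironaka's theorem \cite{H} there are an
analytic manifold $Z$ and a proper analytic map $\pi\colon Z\to\RR^5$, a
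diffeomorphism over $\{G\ne0\}$, such that $G\circ\pi$ is locally a monomial
times a unit. Each factor of $G\circ\pi$ then has this form too. Let $Y$ consist
of the pairs $(z,O)$, where $\pi(z)\in X$ and $O$ is a local component of
$\{G\circ\pi\ne0\}$ at $z$ that lies over $X$. The closed local orthants are
charts for $Y$. The map $Y\to X$ is proper with dense image, hence onto, and
each factor of $G$ has constant sign on each open face.\qed

\section{Coincidences}
Read \eqref{B} and \eqref{C} as meromorphic functions $B(n)$, $C(n)$ of a
complex variable $n$. They satisfy \eqref{a}--\eqref{Cl} identically. They are
quotients of polynomials of degree at most $8$, in $z=q^n$ if $q<1$ and in $n$
if $q=1$. For $q<1$ we have $q(1-q)e_m=\si_0-\si_4q^m$, and the number $A$ in
\eqref{A} determines $t$. The formulas show the following.
\begin{enumerate}
\item[(i)] If $q<1$ and $A\ne0,\iy$, then $B$ and $C$ are finite at $z=0,\iy$,
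and all their poles satisfy $Az^2>0$.
\item[(ii)] If $q<1$ and $A=0$ (resp.\ $A=\iy$), then $B(n)$ and
$C(n)-q(1+q)^{-2}B(n-1)B(n)$ are polynomials of degree at most $2$ in $z$
(resp.\ $z^{-1}$). Moreover $C(0)=0$ and $C(1)=1$.
\item[(iii)] If $e_{\nu-1}=0$ for a complex $\nu$, then $\la_{\nu-n}=\la_n$ by
\eqref{lam}. Hence, by \eqref{Bl} and \eqref{Cl},
\[
B(\nu-n)=B(n),\qquad C(\nu+1-n)=C(n).
\]
Such $\nu$ exists in case (i), where $Aq^{\nu-1}=1$, and for $q=1$, $t\ne0$,
where $\nu=2-1/t$.
\end{enumerate}

\begin{lemma}\label{le:const}
If $B_n$ and $C_n$ are constant for large $n$, then $\Phi(\xi)$ is a Chebyshev
system, and $\xi$ is determined by $q$ and this system.
\end{lemma}

\Proof
By rationality, $B(n)=b$ and $C(n)=c$ identically. If $t=1$, then $C(2)=0$ and
$C(1)=1+\frac14u^2(1+q)^{-2}$, which is impossible. So $e_0\ne0$. Then
$B_1=B(1)=b$, and $c=C(1)$ equals $\frac12$ if $e_{-1}=0$ and $1$ otherwise.
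Since $C(0)\ne0$, the factor $[n]$ in \eqref{C} forces $e_{-k}=0$ for one
$k\in\{1,2,3\}$. This means $t=1/[k+1]$. If $k\ne2$, then $b=B(0)=0$. If $k=2$,
then $g_0=\la_{-1}=0$. The last term of \eqref{Cl} equals
$g_{n-1}g_{n+1}B(n-1)B(n)$, so $n=0$ gives $b^2=c=1$. Thus we have a Chebyshev
system, and it determines $k$. Now use Proposition \ref{pr:basic}(b).\qed

\medskip\noindent
{\bf Proof of Theorem \ref{th:fibres}}\quad
Let $\Phi(\xi)=\Phi(\xi')$ with $\xi\ne\xi'$ and $q'\le q$, and suppose that
this is not a Chebyshev system. Primes will refer to $\xi'$. By Proposition
\ref{pr:basic}(b) we have $(q,t)\ne(q',t')$.

After clearing denominators, $B(n)-B'(n)$ and $C(n)-C'(n)$ take the form
$\sum_jP_j(n)\rho_j^n$, with $\rho_j>0$ and real polynomials $P_j$ such that
$\sum_j(1+\deg P_j)\le81$. By Rolle's theorem such a function has at most $80$
real zeros, unless it vanishes identically. So $B=B'$ and $C=C'$ as meromorphic
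functions. By Lemma \ref{le:const} they are not both constant.

\smallskip\noindent
{\em Step 1: the periods.}
Let $\Gamma$ be the group of common periods of $B$ and $C$. If $q=1$, then
$\Gamma=0$. Let $q<1$ and $\omega:=2\pi i/\log q$. Then $\omega\in\Gamma$. If
$\theta\in\Gamma$, then $B$ and $C$ are invariant under $z\to\zeta z$, where
$\zeta=q^\theta$. In case (i) their poles form a nonempty finite set of nonzero
points on a line through $0$, so $\zeta=\pm1$. In case (ii), $\zeta^2\ne1$
would make first $B$ and then $C$ constant. Therefore $\Gamma=\ZZ\omega$ or
$\Gamma=\frac12\ZZ\omega$. The same reasoning applies to $\xi'$. We conclude
that either $q=q'=1$, or $q<1$ and $q'=q^k$ with $k\in\{1,2\}$.

\smallskip\noindent
{\em Step 2: $q=q'=1$.}
If $t$ and $t'$ were both nonzero, then $\nu-\nu'$ would be a nonzero period by
(iii). So we may assume $t=0\ne t'$. Then
\[
B(n)=n(u+vn),\qquad C(n)-\tfrac14B(n-1)B(n)=n+\tfrac14w\,n(n-1).
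\]
The symmetry (iii) for $\xi'$ gives $u=-v\nu'$ and $w\nu'=-4$. Hence $w\ne0$ and
$wu=4v$, while $\ga=\ep=0$. Moreover $\la_n(w\la_n+2\la_2)=w\,n(n-\nu')$ is a
nonzero multiple of $\la_n'$. So $\xi\in\Sigma$ and $t^\sharp=t'$, which gives
$\xi'=\xi^\sharp$.

\smallskip\noindent
{\em Step 3: $q<1$.}
We claim that $A'=A^k$. By (i) and (ii), $A=0$ holds precisely when the pair
$(B,C)$ is unbounded as $n\to-\iy$, and $A=\iy$ precisely when it is unbounded as
$n\to+\iy$. So we may assume that $A,A'\ne0,\iy$. Then
$\nu-\nu'\in\Gamma\subset i\RR$, whence $|A'|=|A|^k$. At a pole $n_0$ of $B$ or
$C$, both $Aq^{2n_0}$ and $A'q^{2kn_0}$ are positive. So $A'/A^k>0$, and the
claim follows.

For $k=1$ we would get $t=t'$. Hence $k=2$, and $\omega/2$ is a period. Put
$c:=\ga/\ep$ and
\[
\mu_n:=\la_n+c=\ep^{-1}\big(\si_0q^{-n}+\si_4q^{n-1}\big).
\]
The shift $n\to n+\omega/2$ fixes $B$ and $C$, and changes the sign of $\mu_n$
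and $g_n$. Adding \eqref{a} to its shift gives $u=2vc$. Doing the same with
\eqref{b} then gives $\la_2=wc$. These equalities yield the first three
conditions in \eqref{Sigma}. Finally
\[
\ep^2(\mu_n^2-\mu_0^2)=(q^{-2n}-1)\big(\si_0^2-\si_4^2q^{2n-2}\big)
\]
is a nonzero multiple of $\la_n'$, because $A'=A^2$. So again $\xi\in\Sigma$ and
$\xi'=\xi^\sharp$.

\smallskip
For any two points of the fibre we have found that either exactly one of $t,t'$
vanishes (if $q=1$), or one base is the square of the other (if $q<1$). This
excludes a third point. The converse statement of the theorem follows from
Lemma \ref{le:square} and the definition of the arcs.\qed

\begin{remark}\label{re:finite}
Equality of the coefficients was needed only for $n\le82$. So the theorem also
holds for the finite families cut off at $N$, provided $N\ge82$.
\end{remark}

\section{Limits}
We prove Theorem \ref{th:limits}, omitting the index $k$.

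\smallskip\noindent
{\bf Proof of (a)}\quad
We may assume that $q$ converges. If $t$ is bounded, then so are $u,v,w$ by
Proposition \ref{pr:basic}(b), and a subsequence tends to some
$\xi\in(0,1]\times\RR^4$. This settles the case of $X$.

Now let $P$ be regular. Suppose that $e_m=0$ at $\xi$ for some integer $m\ge2$.
Then $e_{2m+1}e_{2m+2}e_{2m+3}\ne0$ there, so $C_{m+2}\to0$ by \eqref{C}. This
is impossible, and hence $\xi\in\Omega$.

It remains to exclude $|t|\to\iy$. In that case $e_m/t\to[m-1]$, and
$\la_1/t$ and $(\la_3-\la_1)/t$ have nonzero limits. Divide \eqref{a} and
\eqref{b} by $t$. Equation \eqref{a} for $n=1,2$ shows that $v$ and $u/t$ are
bounded. Then \eqref{b} for $n=1$ shows that $w$ is bounded. Since $e_1=1$,
\eqref{C} gives $C_3=O(1/|t|)$, against regularity.\qed

\medskip\noindent
{\bf Proof of (b)}\quad
Call a quantity {\em moderate} if it is $O(q^{-M})$ for some fixed $M$. By
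Proposition \ref{pr:basic}(b), $u,v,w$ are moderate. Since
$q^{m-1}\le e_m\le m$, there is an $M$ such that
$\partial C_n/\partial t=O(q^{-M})$ for $2\le n\le5$, uniformly on the segments
$\{q\}\times[0,1]\times\{(u,v,w)\}$.

Suppose that $t\le q^M$ along a subsequence. Then $C_2,\ldots,C_5$ are also
bounded at the points $(q,0,u,v,w)$. By (ii) of section 5, at these points
$C(n)$ is a polynomial of degree at most $4$ in $q^{-n}$, with $C(0)=0$ and
$C(1)=1$. Lagrange interpolation gives the contradiction
\[
1=\sum_{j=2}^5C_j\prod_{i\in\{0,2,3,4,5\}\setminus\{j\}}
\frac{q^{-1}-q^{-i}}{q^{-j}-q^{-i}}=O(q).
\]
Here the factor with $i=0$ is $O(q)$ and the other factors are bounded.

So $1/t$ and $A$ are moderate. Substitute $e_m=t(1-Aq^m)/(1-q)$ in \eqref{B}.
This gives $B_n=G(q^n)/H(q^n)$, where $G$ and $H$ are polynomials of bounded
degree with moderate coefficients, and $H(0)=1$. Hence there is an $M'$ such
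that $B_n-G(0)=O(q^{n-M'})$ for each $n>M'$. For these $n$ we get
$B_{n+1}-B_n\to0$. The same argument applies to $C_n$.\qed

\section{The Racah manifold}
Consider the monic Racah polynomials $r_n(x;\al,\be,-N-1,\de)$ of
\cite[\S5]{K} in the region
\begin{equation}
\al,\be>-1,\qquad N>1,\qquad \de>\al+N.
\label{region}
\end{equation}
The three charts of \cite{K} concern the part with $\al,\be>0$. Let
\[
Y:=\{(r_1,r_2,r_3,r_4)\mid r_i\ge0,\ r_3r_4<1\},\qquad
E:=r_1+r_2,\qquad D:=E+r_2r_3.
\]
On the interior $Y^\circ$ put
\begin{equation}
\al+1=\frac1E\,,\qquad \be+1=\frac1{r_2r_3}\,,\qquad N=\frac1{r_3r_4}\,,\qquad
\de-\al-N=\frac D{r_1r_3E}\,.
\label{chart}
\end{equation}
Thus $N^{-1}$ is a monomial, as required in \cite[\S6]{K}.

\begin{theorem}\label{th:racah}
Formulas \eqref{chart} map $Y^\circ$ bijectively onto the region
\eqref{region}. The normalized Racah polynomials extend continuously to $Y$.
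On the face where exactly the coordinates with the indices below vanish, they
become:
\begin{center}\rm
\begin{tabular}{ll@{\qquad}ll}
{\bf Hahn}&1&{\bf dual Hahn}&2\\
{\bf Meixner}&3, 13, 23&{\bf Jacobi}&4, 14\\
{\bf Krawtchouk}&12&{\bf Charlier}&123\\
{\bf Laguerre}&24, 34, 134, 234&{\bf Hermite}&124, 1234.
\end{tabular}
\end{center}
In particular, every path from the Racah box in the Askey scheme is obtained by
putting coordinates equal to zero successively. The closed face $r_2=0$
contains all families below dual Hahn, including Laguerre and Charlier.
\end{theorem}

\Proof
Write $a:=\al+1$, $b:=\be+1$, $s:=a+b$, $K:=\de-\al-N$. Then $K/s=r_2/r_1$, and
the inverse of \eqref{chart} is
\[
r_1=\frac s{a(s+K)}\,,\qquad r_2=\frac K{a(s+K)}\,,\qquad
r_3=\frac1{br_2}\,,\qquad r_4=\frac1{Nr_3}\,.
\]

\noindent{\em The recurrence coefficients.}
Put $M:=K+N-1$, $N':=N+s$, $M':=M+s$. The coefficients
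$\tilde B_n,\tilde C_n$ of $r_n$ are given in \cite[\S6]{K}. They satisfy
$\tilde C_1=abNN'MM'/(s^2(s+1))$ and
\[
\tilde B_n-\tilde B_0=\frac{n(n+s-1)}{(2n+s-2)(2n+s)}
\Big(s-2n(n+s-1)+\frac{bNM'+bN'M-aNM-aN'M'}s\Big).
\]
In view of \eqref{B}, the last formula is checked by comparing the leading
terms for $n\to\iy$ and the residues at $n=-s/2$. After normalization we get
\begin{align*}
B_n&=\frac{n(n+s-1)\sqrt{s(s+1)}}{(2n+s-2)(2n+s)}
\Big(T_1+T_2-T_3-T_4+\frac{s-2n(n+s-1)}s\sqrt{x_1x_2x_3}\,\Big),\\
C_n&=\frac{n(n+s-2)\,s^2(s+1)}{(2n+s-3)(2n+s-2)^2(2n+s-1)}\,
(1+x_1m_n)(1-x_2m_n)(1-x_3m_n),
\end{align*}
where $m_n:=(n-1)(n-1+s)/s$, the $T_i$ are positive, and
\begin{gather*}
x_1=\frac1a+\frac1b\,,\qquad x_2=\frac1N-\frac1{N'}\,,\qquad
x_3=\frac1M-\frac1{M'}\,,\\
T_1^2=\frac{bNM'}{saN'M}\,,\qquad T_2^2=\frac{bN'M}{saNM'}\,,\qquad
T_3^2=\frac{aNM}{sbN'M'}\,,\qquad T_4^2=\frac{aN'M'}{sbNM}\,.
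\end{gather*}

\noindent{\em Continuity.}
We have $E\le D\le(1+r_3)E$. So the reciprocals of $a$, $b$, $N$, $N-1$, $K$
extend continuously to $Y$. The same holds for reciprocals of their sums, since
$xy/(x+y)$ extends continuously to the closed quadrant. Hence
$1/s,x_1,x_2,x_3$ are continuous on $Y$, and only the $T_i$ remain. Put
\[
\kappa:=1-r_3r_4,\qquad \theta:=\frac{r_4D}E\,,\qquad
\eta:=\frac{r_1\theta}{\theta+\kappa r_1}\,,\qquad
c:=\frac{r_2+\eta}{r_2+\theta}\,.
\]
Then $N'/N=1+\theta/r_2$ and $M'/M=1+\eta/r_2$, so that
\[
T_1^2=\frac{E^2c}D\,,\quad T_2^2=\frac{E^2}{Dc}\,,\quad
T_3^2=\frac{r_3^2\,r_2^4}{D(r_2+\theta)(r_2+\eta)}\,,\quad
T_4^2=\frac{r_3^2(r_2+\theta)(r_2+\eta)}D\,.
\]
Note that $r_4\le\theta\le(1+r_3)r_4$ and $\eta\le\min(r_1,\theta/\kappa)$.
This gives
\begin{equation}
T_1^2\le E/\kappa,\qquad T_2^2\le E+2\theta+r_1,\qquad
T_3^2\le r_3^2r_2,\qquad T_4^2\le r_3^2(r_2+\theta).
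\label{bounds}
\end{equation}
For the second bound, use
$E/c\le E+\theta E/(r_2+\eta)\le E+\theta+\theta r_1/\eta$.
Let the interior point tend to a boundary point. There are three cases.
\begin{itemize}
\item $E>0$ in the limit. Then $\theta$ and $\eta$ converge. If $r_2+\theta$ has
a positive limit, then so has $c$. Otherwise $r_1$ has a positive limit and
$\kappa\to1$, so $\eta/\theta\to1$ and $c\to1$. Hence $T_1,T_2,T_4$ converge. So
does $T_3$, where we use \eqref{bounds} if $r_2\to0$.
\item $E=0$ and $r_4>0$ in the limit. Then $\eta/r_1\to1$, so
$(r_2+\eta)/E\to1$, while $E(r_2+\theta)/D\to r_4$. Hence $T_2^2\to r_4$ and
$T_4^2\to r_3^2r_4$. By \eqref{bounds}, $T_1$ and $T_3$ tend to $0$.
\item $E=r_4=0$ in the limit. By \eqref{bounds} all $T_i$ tend to $0$.
\end{itemize}

\noindent{\em The faces.}
By continuity we may approach a face along any path. Face 1 is reached by
$\de\to\iy$ with $\al,\be,N$ fixed, which gives the Hahn polynomials. Face 2 is
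reached by $\be\to\iy$ with $\al,\de,N$ fixed, which gives the dual Hahn
polynomials with parameters $\al,K-1,N$. Both limits are immediate from the
${}_4F_3$ series.

On faces 4 and 14 we have $x_2=x_3=0$ and
$T_1+T_2-T_3-T_4=2(b-a)/\sqrt{sab}$. These are the normalized Jacobi
coefficients for the weight $x^\al(1-x)^\be$ on $(0,1)$.

If $E>0$ and either $r_3=0$ or $r_2=r_4=0$, then
\[
B_n=n(1+c)\sqrt{E/c}\,,\qquad C_n=n\big(1+E(n-1)\big).
\]
For $r_4>0$ we have $0<c<1$, and this is Meixner with parameters $1/E$ and $c$.
For $r_4=0$ we have $c=1$, and this is Laguerre with parameter $1/E-1$.

Finally, if $E=0$, then
\[
B_n=n(1-r_3)\sqrt{r_4}\,,\qquad C_n=n\big(1-r_3r_4(n-1)\big).
\]
This is Krawtchouk with $p=r_3/(1+r_3)$ if $r_3r_4>0$, Charlier with parameter
$1/r_4$ if $r_3=0<r_4$, and Hermite if $r_4=0$.\qed

\begin{remark}
As in \cite{K}, some faces have more dimensions than their family has
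parameters. A parametrization cannot be injective and also have the
$k$-parameter families as its $k$-dimensional faces. Indeed, near a Charlier
point all families with at most two parameters lie in the plane $t=v=0$. In a
four-manifold with corners three two-dimensional faces meet locally along each
edge, and their union does not embed in a plane.
\end{remark}

\section{Discussion of the results}
We end with some points that are not settled here.
\begin{enumerate}
\item
The chart $X$ is explicit, but most families are not faces of it. Proposition
\ref{pr:faces} turns them into faces by an existence argument. It would be
useful to have explicit orthants for the whole $q$-Askey scheme, like the one in
Theorem \ref{th:racah}.
\item
Theorem \ref{th:limits}(b) restricts the limits for $q\downarrow0$ without
listing them. For this reason the four Chebyshev systems are excluded in
Corollary \ref{cor:quot}(c).
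\item
Our systems are infinite sequences. Finite families cut off at a small $N$ have
further coincidences, and the bound in Remark \ref{re:finite} is probably far
from sharp. Finite systems with $e_m=0$ for some positive integer $m$ lie
outside $\Omega$.
\item
We have taken real parameters and $0<q\le1$. Negative $q$ and the limit
$q\to-1$ require a separate study, since \eqref{C} has the factor $(1+q)^2$ in
a denominator.
\end{enumerate}

\end{document}
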